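\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\od}{od}
\DeclareMathOperator{\Ent}{H}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bz}{\mathbf{z}}

\title{\textbf{A sharp upper bound on the number of spanning forests of regular hypergraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Wu, Lu and Dong proved the conjecture of Bencs and Csikv\'ari that an $r$-regular graph on $n$ vertices, $r\ge3$, has at most
\[
\left(\frac{(r-1)^{r-1}}{(r^2-2r-1)^{r/2-1}}\right)^{n}
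\]
spanning forests. We determine the best possible exponential constant for $a$-uniform $b$-regular hypergraphs, for all $b>a\ge2$. More generally, over every field, we determine it for the number of linearly independent column sets of a matrix with $a$ nonzero entries in each column and $b$ in each row, and for the corresponding random cluster sums with $0\le q\le1$. For graphs it follows that the displayed bound holds even for the number of spanning pseudoforests.

\section{Introduction}

All graphs in this paper are finite and simple, hypergraphs are finite and may have repeated edges, and $\K$ is an arbitrary field.
Let $A$ be a matrix over $\K$ with row set $V$ and column set $E$, and put $n=|V|$ and $m=|E|$.
We write $v\sim e$ if the entry in row $v$ and column $e$ is nonzero.
For $S\subseteq E$, let $N(S)$ be the set of rows $v$ with $v\sim e$ for some $e\in S$, and let $\nul(S)$ be $|S|$ minus the rank of the columns in $S$.
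We call $A$ \emph{$(a,b)$-regular} if every column has exactly $a$ nonzero entries and every row has exactly $b$. In this case $am=bn$.
For $w>0$ and $0\le q\le1$, put
\[
Z_A(w,q)=\sum_{S\subseteq E}w^{|S|}q^{\nul(S)},
\]
where $0^0=1$. Thus $Z_A(1,0)$ counts the linearly independent sets of columns.

A \emph{spanning forest} of a hypergraph $\mathcal H$ is a set of edges with no nonempty subset that covers every vertex an even number of times. For graphs this is the usual notion.
The number $F(\mathcal H)$ of spanning forests equals $Z_A(1,0)$, where $A$ is the incidence matrix of $\mathcal H$ over $\mathbb F_2$. This matrix is $(a,b)$-regular precisely when $\mathcal H$ is $a$-uniform and $b$-regular.
A \emph{spanning pseudoforest} of a graph is a spanning subgraph with at most one cycle in each component.

The largest number of spanning forests of a regular graph was studied by Borb\'enyi, Csikv\'ari and Luo \cite{BCL} and by Bencs and Csikv\'ari \cite{BC22,BC23}.
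The latter computed the limit of $F(G)^{1/n}$ for regular graphs of large girth and conjectured that it is never exceeded. In 2026, Wu, Lu and Dong confirmed this.

\begin{theorem}[\cite{WLD}]\label{thm:old}
If $G$ is an $r$-regular graph on $n$ vertices and $r\ge3$, then
\[
F(G)^{1/n}\le\frac{(r-1)^{r-1}}{(r^2-2r-1)^{r/2-1}}.
\]
\end{theorem}

Bencs, Borb\'enyi and Csikv\'ari \cite[Section 8]{BBC} also obtained this bound, as a consequence of an extremal result for the random cluster model on regular graphs.
These results all concern graphs, where the rank of an edge set is determined by its components.
We remove both the restriction to two nonzero entries per column and every assumption on the values of the entries.
For $0\le s\le1$ and $\mu\ge0$, let
\[
\nu=\sum_{j=1}^{b-1}\binom{b-1}{j}s^{j-1}\mu^j,\qquad
\omega=\sum_{j=1}^{b}\binom{b}{j}s^{j-1}\mu^j,
\]
and define
\[
\Phi_w(s,\mu)=\frac{\bigl[(1+w)(1+\nu)^a-(1-s)w\nu^a\bigr]^{b/a}}{(1+\omega)^{b-1}},
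\qquad
\beta_{a,b}(w,q)=\inf_{q\le s\le1,\ \mu\ge0}\Phi_w(s,\mu).
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $b>a\ge2$, $w>0$ and $0\le q\le1$. Every $(a,b)$-regular matrix $A$ over $\K$ with $n$ rows satisfies
\[
Z_A(w,q)^{1/n}\le\beta_{a,b}(w,q),
\]
and for every field $\K$ this constant is best possible.
In particular, the supremum of $F(\mathcal H)^{1/|V(\mathcal H)|}$ over all $a$-uniform $b$-regular hypergraphs $\mathcal H$ equals $\beta_{a,b}(1,0)$.
\end{theorem}

The case $a=2$ already strengthens Theorem \ref{thm:old}, since every forest is a pseudoforest.

\begin{corollary}\label{cor:pseudo}
The bound of Theorem \ref{thm:old} remains true when $F(G)$ is replaced by the number of spanning pseudoforests of $G$.
\end{corollary}

\begin{remark}[Origin of the methods]
The upper bound comes from an inequality for arbitrary matrices, with no regularity assumption (Lemma \ref{lem:bethe}).
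The messages and the Bethe functional in that lemma are standard in statistical physics and coding theory, as is the peeling process used for sharpness \cite{MMU,MM}.
Ruozzi \cite{Ruozzi} proved a Bethe bound in the opposite direction for the random cluster model on graphs with $q\ge1$.
Our induction resembles the conditional deletion--contraction argument of \cite{BCL}, and the decrease of a potential along monotone iterations is familiar from \cite{YJNP}.
The entropy count in the sharpness proof is of the kind used in \cite{Vontobel}.
\end{remark}

Section 2 contains the lemmas for the upper bound, followed by those for its sharpness.
In Section 3 we prove Theorem \ref{thm:main} and Corollary \ref{cor:pseudo}, evaluate the infimum, and give an application to simplicial complexes. Section 4 is a short conclusion.

\section{Preliminaries}

Let $A$ be any matrix over $\K$, and fix $0<s\le1$.
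For $\bp\in[0,1]^E$, let $S$ be a random set that contains each column $e$ independently with probability $p_e$, and put
\[
W(\bp)=\E\,s^{\nul(S)}.
\]
For a finite family $(t_i)$ in $[0,1]$, let $\rho((t_i))=\E\,s^{(j-1)_+}$. Here $j$ is the number of successes in independent trials with success probabilities $t_i$, and $(j-1)_+=\max\{j-1,0\}$.

A \emph{message vector} $\bz$ consists of two numbers $x_{ve},y_{ve}\in[0,1]$ for every pair $v\sim e$.
Its \emph{update} $\hat\bz$ is given by
\[
\hat x_{ve}=1-\frac{\prod_{f\ne e}(1-y_{vf})}{\rho((y_{vf})_{f\ne e})},
\qquad
\hat y_{ve}=p_e\prod_{u\ne v}x_{ue},
\]
where $f$ runs over columns with $v\sim f$ and $u$ runs over rows with $u\sim e$.
The update is continuous. Write $\od(t)=t/(1-t)$ for the odds of $t$. If all $y_{vf}<1$, then
\begin{equation}\label{eq:odds}
\od(\hat x_{ve})=\sum_{T\ne\varnothing}s^{|T|-1}\prod_{f\in T}\od(y_{vf}),
\end{equation}
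where $T$ runs over subsets of $\{f\ne e: v\sim f\}$.
Hence $\hat\bz$ is coordinatewise nondecreasing in $\bz$ and in $\bp$.
We call $\bz$ a \emph{subsolution} if $\bz\le\hat\bz$, a \emph{supersolution} if $\bz\ge\hat\bz$, and a \emph{fixed point} if $\bz=\hat\bz$.
Define the positive numbers
\[
C_e=1-(1-s)p_e\prod_{v:\,v\sim e}x_{ve},\qquad
R_v=\rho((y_{ve})_{e:\,v\sim e}),\qquad
J_{ve}=1-(1-s)x_{ve}y_{ve},
\]
and the \emph{Bethe functional}
\[
B(\bp,\bz)=\prod_{e\in E}C_e\prod_{v\in V}R_v\prod_{v\sim e}J_{ve}^{-1}.
\]

\begin{lemma}\label{lem:relax}
Fix $\bp$.

\textup{(i)} At a subsolution, all partial derivatives of $B$ with respect to the messages are nonpositive.

\textup{(ii)} If $\bz$ is a subsolution or a supersolution, then $B(\bp,\bz')\le B(\bp,\bz)$ for some fixed point $\bz'$.
\end{lemma}

\begin{proof}
One more success multiplies $s^{(j-1)_+}$ by $s$ if $j\ge1$, and by $1$ if $j=0$. Therefore
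\[
R_v=\rho((y_{vf})_{f\ne e})\bigl(1-(1-s)\hat x_{ve}y_{ve}\bigr).
\]
Also $C_e=1-(1-s)x_{ve}\hat y_{ve}$.
Thus, as a function of $x_{ve}$ alone or of $y_{ve}$ alone, $B$ is a positive constant multiple of
\[
\frac{1-(1-s)x_{ve}\hat y_{ve}}{1-(1-s)x_{ve}y_{ve}}
\qquad\text{or}\qquad
\frac{1-(1-s)\hat x_{ve}y_{ve}}{1-(1-s)x_{ve}y_{ve}},
\]
respectively. The first function is nonincreasing on $[0,1]$ if $y_{ve}\le\hat y_{ve}$, and nondecreasing if $y_{ve}\ge\hat y_{ve}$.
The second is nonincreasing if $x_{ve}\le\hat x_{ve}$, and nondecreasing if $x_{ve}\ge\hat x_{ve}$. This gives (i).

Let $\bz$ be a subsolution. The subsolutions $\bz'$ with $B(\bp,\bz')\le B(\bp,\bz)$ form a nonempty compact set. Choose one with the largest sum of coordinates.
If one of its coordinates were smaller than its updated value, we could raise it to that value.
The result would be a subsolution, because the update is monotone, and $B$ would not increase. This contradicts the choice of $\bz'$, so $\bz'$ is a fixed point.
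For a supersolution we minimize the sum of coordinates and lower a coordinate instead.
\end{proof}

\begin{lemma}\label{lem:base}
If $\bp\in\{0,1\}^E$ and $\bz$ is a fixed point, then $W(\bp)\le B(\bp,\bz)$.
\end{lemma}

\begin{proof}
We first round the messages. For $\theta\ge1$, let $\phi_\theta(t)=\theta t/(1-t+\theta t)$. This map multiplies odds by $\theta$, and we apply it to vectors coordinatewise.

Consider a message vector $\bz'$ with coordinates in $(0,1)$.
By \eqref{eq:odds}, $\od(\hat x'_{ve})$ is a polynomial in the numbers $\od(y'_{vf})$ with nonnegative coefficients and no constant term.
Applying $\phi_\theta$ to $\bz'$ therefore multiplies it by at least $\theta$.
If $p_e=1$, then
\[
\frac1{\od(\hat y'_{ve})}=\prod_{u\ne v}\left(1+\frac1{\od(x'_{ue})}\right)-1
\]
is a polynomial of the same kind in the numbers $1/\od(x'_{ue})$, so it is divided by at least $\theta$. If $p_e=0$, then $\hat y'_{ve}=0$.
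Hence the update of $\phi_\theta(\bz')$ is at least $\phi_\theta(\hat\bz')$. By continuity this holds for every message vector.

In particular, $\phi_\theta(\bz)$ is a subsolution for all $\theta\ge1$.
Its coordinates are nondecreasing in $\theta$, so $B(\bp,\phi_\theta(\bz))$ is nonincreasing in $\theta$ by Lemma \ref{lem:relax}(i).
As $\theta\to\infty$, every positive message tends to $1$.
The limit is again a fixed point. Indeed, $\hat x_{ve}>0$ exactly when some $y_{vf}$ with $f\ne e$ is positive, $\hat y_{ve}>0$ exactly when $p_e=1$ and all $x_{ue}$ with $u\ne v$ are positive, and the update maps $0$--$1$ vectors to $0$--$1$ vectors.
We may thus assume that all messages are $0$ or $1$.

Let $S=\{e:p_e=1\}$, let $K$ be the set of $e\in S$ with $x_{ve}=1$ for all $v\sim e$, and put $j_v=\sum_e y_{ve}$.
The equation $y_{ve}=\hat y_{ve}$ shows that $x_{ve}y_{ve}=1$ if and only if $e\in K$.
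The equation $x_{ve}=\hat x_{ve}$ shows that the number of such pairs at $v$ is $j_v$ if $j_v\ge2$, and $0$ otherwise.
Hence $N(K)=\{v:j_v\ge2\}$, and $B(\bp,\bz)$ is the power of $s$ with exponent
\begin{equation}\label{eq:excess}
|K|+\sum_{v\in N(K)}(j_v-1)-\sum_{v\in N(K)}j_v=|K|-|N(K)|.
\end{equation}
Since $\nul(S)\ge\nul(K)\ge|K|-|N(K)|$ and $s\le1$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:bethe}
For every matrix $A$, every $\bp\in[0,1]^E$, and every subsolution or supersolution $\bz$, we have $W(\bp)\le B(\bp,\bz)$.
\end{lemma}

\begin{proof}
We use induction on the number of columns $e$ with $0<p_e<1$.
By Lemma \ref{lem:relax}(ii) we may assume that $\bz$ is a fixed point. If there is no such column, Lemma \ref{lem:base} applies.

Otherwise choose one, and obtain $\bp^1$ and $\bp^0$ from $\bp$ by changing $p_e$ to $1$ and to $0$.
As the update is monotone in $\bp$, the vector $\bz$ is a subsolution for $\bp^1$ and a supersolution for $\bp^0$.
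Both $W(\bp)$ and $B(\bp,\bz)$ are affine in $p_e$, so the induction hypothesis gives
\[
W(\bp)=p_eW(\bp^1)+(1-p_e)W(\bp^0)\le p_eB(\bp^1,\bz)+(1-p_e)B(\bp^0,\bz)=B(\bp,\bz).\qedhere
\]
\end{proof}

Now let $A$ be $(a,b)$-regular, let every $p_e$ equal $p=w/(1+w)$, and take the constant messages
\begin{equation}\label{eq:constant}
x_{ve}=x=\frac{\nu}{1+\nu},\qquad y_{ve}=y=\frac{\mu}{1+\mu}.
\end{equation}
Then $\hat x_{ve}=x$ by \eqref{eq:odds}, and $\hat y_{ve}=px^{a-1}$. So these messages form a subsolution or a supersolution, and they form a fixed point if $y=px^{a-1}$.
Since $\omega=\mu+\nu+s\mu\nu$, the factors of $B$ are
\[
C=\frac{(1+w)(1+\nu)^a-(1-s)w\nu^a}{(1+w)(1+\nu)^a},\qquad
R=\frac{1+\omega}{(1+\mu)^b},\qquad
J=\frac{1+\omega}{(1+\mu)(1+\nu)}.
\]
Using $am=bn$, we obtain
\begin{equation}\label{eq:Phi}
(1+w)^mC^mR^nJ^{-bn}=\Phi_w(s,\mu)^n.
\end{equation}

The remaining lemmas concern sharpness, and for them we assume $b>a\ge3$.
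Suppose that every column has $a$ half-edges and every row has a prescribed number, with equal totals.
A \emph{pairing} is a bijection between the half-edges of the rows and those of the columns.
The $(v,e)$ entry of its \emph{matrix} is the number of pairs joining $v$ to $e$, read in $\K$.

\begin{lemma}[{\cite[Theorem 1.1]{CEGHR}}]\label{lem:rank}
Let $(\pi_j)_{2\le j\le b}$ be a probability distribution with generating function $\Pi$ and mean $k$.
Suppose that the number $n'$ of rows tends to infinity and that the proportion of rows with $j$ half-edges tends to $\pi_j$ for every $j$.
Then the rank of the matrix of a uniformly random pairing, divided by $n'$, tends in probability to $1-\max_{0\le t\le1}\psi(t)$, where
\[
\psi(t)=\Pi(1-t^{a-1})-\frac ka\bigl(1-t^a-a(1-t)t^{a-1}\bigr).
\]
\end{lemma}

In \cite{CEGHR} this is stated for the transposed matrix, with independent degrees conditioned on equal totals, and without repeated pairs.
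The two forms are equivalent for the usual reasons.
Exchanging the ends of two pairs changes the rank by at most $2$, so the rank is exponentially concentrated by Azuma's inequality.
A pairing has no repeated pair with probability bounded away from zero.
Finally, if two degree sequences differ in $o(n')$ half-edges, their random pairings can be coupled to differ in $o(n')$ pairs.

For $c>0$, let $\pi_j$ be proportional to $\binom bjc^j$ for $2\le j\le b$.
The mean $k=k(c)$ increases strictly from $2$ to $b$, so there is a unique $c_0>0$ with $k(c_0)=a$. Put
\[
D=(1+c)^{b-1}-1,\qquad p(s,c)=\frac{c\,(s+D)^{a-1}}{(s+c)\,D^{a-1}}.
\]

\begin{lemma}\label{lem:calculus}
Let $c\ge c_0$. Then

\textup{(i)} $D>(a-1)(b-1)c$ and $D>(a-1)c+a-2$;

\textup{(ii)} $p(0,c)=1$, and $p(s,c)$ is strictly decreasing for $0\le s\le1$;

\textup{(iii)} $\max_{0\le t\le1}\psi(t)=0$.
\end{lemma}

\begin{proof}
The ratios $\pi_{j+1}/\pi_j$ decrease, so $\pi_j^{-1}\sum_{i\ge j}\pi_i\le\pi_2^{-1}$ for all $j$. Hence
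$k-1=\sum_{j\ge2}\sum_{i\ge j}\pi_i\le\pi_2^{-1}$.
Since $\sum_{j\ge2}j\binom bjc^j=bcD$ and $k\ge a\ge3$, we get
\[
(1+c)^{b-2}\ge\frac{D}{(b-1)c}=\frac{k}{2\pi_2}\ge\frac{k(k-1)}2>a-1,
\]
where the first inequality is the mean value theorem. This gives both parts of (i).
By the second part,
$\frac{\partial}{\partial s}\ln p(s,c)=\frac{a-1}{s+D}-\frac1{s+c}<0$ for $0\le s\le1$, which gives (ii).

For (iii), differentiation yields $\psi'(t)=k(a-1)t^{a-2}(g(t)-t)$, where
\[
g(t)=1-\frac{\Pi'(1-t^{a-1})}{k}=\frac{(1+c)^{b-1}}{D}\,(1-u^{b-1}),
\qquad u=1-\frac{c\,t^{a-1}}{1+c}.
\]
The function $tg'(t)/g(t)=(a-1)(b-1)/\sum_{i=0}^{b-2}u^{-i}$ is decreasing in $t$.
Thus $\ln(g(t)/t)$ is a concave function of $\ln t$, and it vanishes at $t=1$.
Consequently, if $\psi'(t_0)\ge0$ for some $t_0>0$, then $\psi'\ge0$ on $[t_0,1]$.
The maximum of $\psi$ is therefore attained at an endpoint, and $\psi(0)=1-k/a\le0=\psi(1)$.
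\end{proof}

\begin{lemma}\label{lem:lower}
Let $0<q\le s\le1$ and $c\ge c_0$, and suppose that $s=q$ or $c=c_0$. Put $p=p(s,c)$ and $w=p/(1-p)$. Then
\[
\sup_A Z_A(w,q)^{1/n}\ge\Phi_w(s,c/s),
\]
where $A$ runs over the $(a,b)$-regular matrices over $\K$ with entries $0$ and $1$.
\end{lemma}

\begin{proof}
We have $0<p<1$ by Lemma \ref{lem:calculus}(ii).
For $\mu=c/s$ we have $\nu=D/s$, so the messages \eqref{eq:constant} are $x=D/(s+D)$ and $y=c/(s+c)$.
They satisfy $y=px^{a-1}$ and so form a fixed point.
By \eqref{eq:Phi}, it suffices to find, for each $\varepsilon>0$, a matrix as in the statement with
\begin{equation}\label{eq:goal}
\sum_{S\subseteq E}p^{|S|}(1-p)^{m-|S|}q^{\nul(S)}\ge C^mR^nJ^{-bn}\exp(-\varepsilon n).
\end{equation}

We first count labelled pairings. Give every row $b$ half-edges.
A \emph{column pattern} is a vector $(\sigma,\xi_1,\dots,\xi_a)\in\{0,1\}^{a+1}$, and a \emph{row pattern} is a vector $(\eta_1,\dots,\eta_b)\in\{0,1\}^b$, whose sum we denote by $|\eta|$.
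A pattern gives the $i$-th half-edge the \emph{label} $(\xi_i,\eta_i)$, where the missing entry is defined by
\begin{equation}\label{eq:rules}
\eta_i=\sigma\prod_{j\ne i}\xi_j\quad\text{at a column},\qquad
\xi_i=\max_{j\ne i}\eta_j\quad\text{at a row}.
\end{equation}
Write $t[1]=t$ and $t[0]=1-t$. Define probability distributions on column patterns, row patterns and labels by
\[
P_C=\frac{p[\sigma]\,s^{\sigma\xi_1\cdots\xi_a}}{C}\prod_ix[\xi_i],\qquad
P_R=\frac{s^{(|\eta|-1)_+}}{R}\prod_iy[\eta_i],\qquad
P_J=\frac{s^{\xi\eta}}{J}\,x[\xi]\,y[\eta].
\]
The equations $\hat y_{ve}=y$ and $\hat x_{ve}=x$ say that the label of each half-edge has distribution $P_J$ under $P_C$ and under $P_R$, respectively.

We require every label to occur equally often at rows and at columns. This is a homogeneous linear system with integer coefficients for the numbers of rows and columns with each pattern, so its rational solutions are dense among its real ones.
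Along a sequence $n\to\infty$, we can therefore choose these numbers so that the frequencies of the patterns tend to $P_R$ and $P_C$.
A \emph{configuration} is an assignment of patterns with the chosen numbers, together with a pairing that preserves labels. Let $\Omega$ be the set of configurations.
By Stirling's formula,
\[
\ln\frac{|\Omega|}{(bn)!}=m\Ent(P_C)+n\Ent(P_R)-bn\Ent(P_J)+o(n),
\]
where $\Ent$ denotes entropy.

In a configuration, let $S$ be the set of columns with $\sigma=1$, let $K$ be the set of columns with the all-ones pattern, and let $U$ be the set of rows with $|\eta|\ge2$.
The label $(1,1)$ occurs exactly on the half-edges of $K$ and on the half-edges of $U$ with $\eta_i=1$.
The proportion of rows in $U$ with $|\eta|=j$ tends to $\pi_j$.
The numbers $|S|$ and $\Delta=|K|-|U|$ do not depend on the configuration, and $\Delta=|U|(k/a-1)+o(n)$.
Either $s=q$ or $k=a$, so $q^\Delta=s^\Delta\exp(o(n))$.

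Let $X$ and $Y$ be the means of $\ln x[\xi]$ and $\ln y[\eta]$ under $P_J$. Then
\begin{align*}
\Ent(P_C)+\E_{P_C}\ln\bigl(p[\sigma]s^{\sigma\xi_1\cdots\xi_a}\bigr)&=\ln C-aX,\\
\Ent(P_R)+\E_{P_R}\ln s^{(|\eta|-1)_+}&=\ln R-bY,\\
\Ent(P_J)+\E_{P_J}\ln s^{\xi\eta}&=\ln J-X-Y.
\end{align*}
Multiply these equations by $m$, $n$ and $-bn$, and add. The terms $X$ and $Y$ cancel, and the exponents of $s$ add up to $\Delta+o(n)$, as in \eqref{eq:excess}. Hence
\begin{equation}\label{eq:count}
\frac{|\Omega|}{(bn)!}\,p^{|S|}(1-p)^{m-|S|}q^{\Delta}=C^mR^nJ^{-bn}\exp(o(n)).
\end{equation}

Next we show that $S$ and the pairing determine almost all labels.
Put $\xi^0=1$ on every pair, and use \eqref{eq:rules} to compute $\eta^t$ from $\xi^t$ at the columns and $\xi^{t+1}$ from $\eta^t$ at the rows. This is the peeling process.
The values $\xi^t$ depend only on $S$ and the pairing, and by monotonicity $\xi^t\ge\xi$ and $\eta^t\ge\eta$.

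Fix $t$ and take a uniformly random configuration.
To compute $\xi^t$ on one pair we explore boundedly many rows and columns.
With probability $1-o(1)$ none of them is met twice. Up to an error $o(1)$, each new pattern has distribution $P_R$ or $P_C$ conditioned on the label through which it is entered.
A row entered through a label with $\xi=0$ has $\eta=0$ on its other $b-1$ half-edges.
At a column entered through a label with $\eta=0$, the entry $\sigma$ and the other $a-1$ entries $\xi_j$ are independent Bernoulli variables with means $p$ and $x$, conditioned on having product $0$.
Neither description depends on the other half of the entering label.
Thus the probability that a pair with $\xi=0$ has $\xi^t=0$ tends to $\zeta_t$, where
\[
\zeta_0=0,\qquad
\zeta_{t+1}=\left(\frac{1-p\,(1-(1-x)\zeta_t)^{a-1}}{1-px^{a-1}}\right)^{b-1}.
\]
This sequence increases to a limit $\zeta\le1$. The number $u_*=1-(1-x)\zeta\in[x,1]$ satisfies $h(u_*)=h(x)$, where $h(u)=(1-u)(1-pu^{a-1})^{1-b}$.
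For $0<u<1$, we have $h'(u)<0$ if and only if $\Gamma(u)>(a-1)(b-1)$, where
\[
\Gamma(u)=\frac{1-pu^{a-1}}{pu^{a-2}(1-u)}=\frac{1-p}{pu^{a-2}(1-u)}+\sum_{i=0}^{a-2}u^{-i}.
\]
The last expression shows that $\Gamma$ is convex. By Lemma \ref{lem:calculus}(i),
\[
\Gamma(x)=\frac Dc>(a-1)(b-1),\qquad
\frac{x\,\Gamma'(x)}{\Gamma(x)}=\frac{D-(a-1)c}{s}-(a-2)>0.
\]
So $h$ is strictly decreasing on $[x,1]$. Hence $u_*=x$ and $\zeta=1$.

Fix a small $\delta>0$ and a large $t$. Call a configuration \emph{good} if

(a) $\xi^t\ne\xi$ on at most $\delta n$ pairs;

(b) $\nul(K)\le\Delta+\delta n$ in the matrix of the pairing;

(c) at most $\sqrt n$ pairs are repeated, that is, join the same row and column as another pair.

\noindent
Since $\zeta_t\to1$, Markov's inequality lets us choose $t$ so that (a) has probability at least $3/4$ for large $n$.
Given the patterns, the pairs labelled $(1,1)$ form a uniformly random pairing between $U$ and $K$.
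By Lemmas \ref{lem:rank} and \ref{lem:calculus}(iii), its rank is $|U|-o(n)$ in probability, so (b) has probability $1-o(1)$.
The same holds for (c): every label occurs $\Theta(n)$ times, so the expected number of repeated pairs is bounded.
Thus at least half of the configurations are good when $n$ is large.

We now bound $\nul(S)$ in a good configuration. Let $T\subseteq S$ be the support of a linear dependency.
No row is joined to $T$ by exactly one pair, so induction on $t$ shows that $\xi^t=\eta^t=1$ on all half-edges of $T$.
Hence $\nul(S)=\nul(K_t)$, where $K_t$ is the set of columns of $S$ with $\xi^t=1$ on all half-edges.
We have $K\subseteq K_t$, and $|K_t\setminus K|\le\delta n$ by (a). With (b) this gives
\[
\nul(S)\le\Delta+2\delta n.
\]

A configuration is determined by its pairing, the set $S$ and the values $\xi$.
By (a), a given pairing and a given $S$ occur in at most $L=\sum_{i\le\delta n}\binom{bn}{i}\le(3b/\delta)^{\delta n}$ good configurations.
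There are $(bn)!$ pairings. So for some pairing satisfying (c), the left side of \eqref{eq:goal} is at least
\begin{equation}\label{eq:average}
\frac{|\Omega|}{2L\,(bn)!}\,p^{|S|}(1-p)^{m-|S|}q^{\Delta+2\delta n}.
\end{equation}

Finally we remove the repeated pairs. If a repeated pair joins $v$ to $e$, choose a pair joining $u$ to $f$ such that no pair joins $u$ to $e$ or $v$ to $f$. All but boundedly many pairs qualify.
Exchanging the ends of the two pairs reduces the number of repeated pairs and alters two columns.
After at most $\sqrt n$ exchanges the matrix is $(a,b)$-regular with entries $0$ and $1$, and every nullity has changed by at most $2\sqrt n$.
Now \eqref{eq:count} and \eqref{eq:average} give \eqref{eq:goal} when $\delta$ is small and $n$ is large.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $q\le s\le1$, $s>0$ and $\mu\ge0$.
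Apply Lemma \ref{lem:bethe} with $p_e=w/(1+w)$ and the messages \eqref{eq:constant}. By \eqref{eq:Phi},
\[
Z_A(w,q)\le Z_A(w,s)=(1+w)^mW(\bp)\le\Phi_w(s,\mu)^n.
\]
When $q=0$, the case $s=0$ follows by continuity. This proves the upper bound.

Let $M(w,q)$ be the supremum of $Z_A(w,q)^{1/n}$ over all $(a,b)$-regular matrices over $\K$. It remains to show that $M(w,q)\ge\beta_{a,b}(w,q)$.
Since
\begin{equation}\label{eq:trivial}
\Phi_w(1,\mu)=(1+w)^{b/a},
\end{equation}
this is clear for $q=1$. Suppose that $0<q<1$.

For $a=2$, let $A$ be the oriented incidence matrix of a $b$-regular graph.
Over every field, $q^nZ_A(w,q)$ is the random cluster partition function of the graph with cluster weight $q$ and edge weight $qw$.
By \cite[Theorem 1.1]{BBC}, as the girth tends to infinity, its $n$-th root tends to
\[
\min_{\lambda\ge1}\frac{\bigl[(\lambda+q-1)^2+qw(\lambda^2+q-1)\bigr]^{b/2}}{(\lambda^{b/(b-1)}+q-1)^{b-1}}.
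\]
The substitution $\lambda=(1+q\mu)^{b-1}$ turns the fraction into $q\,\Phi_w(q,\mu)$. Hence $M(w,q)\ge\beta_{2,b}(w,q)$.

For $a\ge3$, put $p=w/(1+w)$ and $p_0=p(1,c_0)<1$.
Consider the path on which first $c=c_0$ and $s$ decreases from $1$ to $q$, and then $s=q$ and $c$ increases from $c_0$ to infinity.
Along this path $p(s,c)$ is continuous, starts at $p_0$ and tends to $1$.
If $p\ge p_0$, some point of the path has $p(s,c)=p$, and Lemma \ref{lem:lower} gives
\[
M(w,q)\ge\Phi_w(s,c/s)\ge\beta_{a,b}(w,q).
\]
Suppose that $p<p_0$. The quantity $(1+w)^{-m}Z_A(w,q)=\E\,q^{\nul(S)}$ is nonincreasing in $p$, because $\nul(S)$ is nondecreasing in $S$.
At $p_0$ the supremum of its $n$-th root is $1$, by Lemma \ref{lem:lower} and \eqref{eq:trivial}.
Hence $M(w,q)=(1+w)^{b/a}\ge\beta_{a,b}(w,q)$.

It remains to treat $q=0$. Every set $S$ of columns consists of an independent set and $\nul(S)$ further columns. Thus $Z_A(w,q')\le(1+q'w)^mZ_A(w,0)$ for $0<q'<1$, and
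\begin{equation}\label{eq:limit}
M(w,0)\le M(w,q')\le(1+q'w)^{b/a}M(w,0).
\end{equation}
As $M(w,q')=\beta_{a,b}(w,q')\ge\beta_{a,b}(w,0)$, letting $q'\to0$ settles this case.
The assertion on hypergraphs is the case $\K=\mathbb F_2$, $w=1$, $q=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:pseudo}}]
Replace the nonzero entries of the incidence matrix of $G$ by algebraically independent real numbers, and call the result $A$.
By Hall's theorem, a set $S$ of columns is independent if and only if $|K|\le|N(K)|$ for all $K\subseteq S$, that is, if and only if $S$ is a pseudoforest.
So $G$ has $Z_A(1,0)$ spanning pseudoforests.
Take $a=2$, $b=r$, $s=0$ and $\mu=(r-3)/(r-1)$. Then
\[
\nu=r-3,\qquad 2(1+\nu)^2-\nu^2=r^2-2r-1,\qquad 1+\omega=\frac{r^2-2r-1}{r-1},
\]
so $\Phi_1(0,\mu)$ is the constant in Theorem \ref{thm:old}. Now apply Theorem \ref{thm:main}.
\end{proof}

For $a\ge3$, the argument also locates the infimum. It is attained at a positive value of $s$, even though only independent sets are counted.

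\begin{corollary}\label{cor:value}
Let $b>a\ge3$ and $p=w/(1+w)$. If $p\le p(1,c_0)$, then $\beta_{a,b}(w,0)=(1+w)^{b/a}$.
Otherwise $\beta_{a,b}(w,0)=\Phi_w(s,c_0/s)$, where $s$ is the unique solution of $p(s,c_0)=p$ in $(0,1)$.
\end{corollary}

\begin{proof}
The solution exists and is unique by Lemma \ref{lem:calculus}(ii).
The proof of Theorem \ref{thm:main} shows that $M(w,q)$ has the stated value for all small $q>0$. Now use \eqref{eq:limit}.
\end{proof}

The theorem also applies to forests in simplicial complexes. See \cite{Kalai,LP} for earlier bounds on the number of higher-dimensional trees.

\begin{corollary}\label{cor:simplicial}
Fix $d\ge2$, and let $\kappa_d=\inf_{\gamma>0}\gamma^{-1}(1-\mathrm e^{-\gamma})\,\mathrm e^{\gamma/(d+1)}$.
As $\ell\to\infty$, the number of sets of $d$-dimensional faces on $\ell$ vertices that support no nonzero $d$-cycle over $\K$ is at most
$\bigl((\kappa_d+o(1))\ell\bigr)^{\binom{\ell}{d}}$.
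Here $\kappa_d<\mathrm e/(d+1)$ and $\kappa_2<0.842$.
\end{corollary}

\begin{proof}
These sets are the independent column sets of the $d$-th boundary matrix of the simplex on $\ell$ vertices.
It has $\binom{\ell}{d}$ rows and is $(a,b)$-regular with $a=d+1$ and $b=\ell-d$.
Take $\mu=1$ and $s=\gamma/b$. Then $\nu=(1+o(1))b(\mathrm e^\gamma-1)/\gamma$ and $1+\omega=2+(1+s)\nu$, so
\[
\Phi_1(s,1)=\frac{\nu^{b}\exp(2b/\nu+\gamma/a+o(1))}{\nu^{b-1}\exp(2b/\nu+\gamma+o(1))}
=(1+o(1))\,b\,\gamma^{-1}(1-\mathrm e^{-\gamma})\,\mathrm e^{\gamma/a}.
\]
The last two inequalities follow by taking $\gamma=d+1$ and $\gamma=2.15$.
\end{proof}

\section{Conclusion}

We have determined the largest exponential growth rate of the number of spanning forests of regular uniform hypergraphs, and of the number of independent column sets of regular matrices over any field.
The upper bound depends only on the positions of the nonzero entries, which is why the constant for graphs also bounds the number of pseudoforests.
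Two questions are not settled here. For $a\ge3$ our nearly extremal matrices come from an averaging argument, and we do not know for which fields large girth alone suffices.
We also do not know whether the constant in Corollary \ref{cor:simplicial} is sharp for simplicial complexes.

\end{document}
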